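\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inc}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dell}{dell}
\DeclareMathOperator{\ddell}{ddell}
\DeclareMathOperator{\edell}{edell}
\DeclareMathOperator{\subddell}{sub-ddell}
\DeclareMathOperator{\Findim}{Findim}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\lev}[2]{#1\text{-}{#2}\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
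\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Derived Delooping Levels and the Top Ext Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo and Igusa that every finite dimensional algebra $\Lambda$ satisfies
\[
\Findim\Lambda^{\op}=\edell\Lambda\leq\ddell\Lambda\text{ (or $\subddell\Lambda$)}\leq\dell\Lambda.
\]
The derived and the sub-derived bound come from the same chain of surjections between Ext groups, which starts at zero. The proof rotates no exact sequence and needs none of the higher effective, derived or sub-derived levels. The same method gives the inequalities for those higher levels as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

The finitistic dimension conjectures, recorded by Bass in \cite{bass}, concern the two numbers
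\[
\Findim\Lambda=\sup\{\pd M\mid M\in\Mod\Lambda,\ \pd M<\infty\},
\]
\[
\findim\Lambda=\sup\{\pd M\mid M\in\fmod\Lambda,\ \pd M<\infty\}.
\]
For a finite dimensional algebra $\Lambda$, they predicted that
\begin{enumerate}
\item the two numbers agree, and
\item $\findim\Lambda$ is finite.
\end{enumerate}
Huisgen-Zimmermann disproved the first prediction \cite{huisgen}, and a recent preprint gives a counterexample to the second \cite{openai}. Bounds that can be checked on a given algebra are therefore of interest.

One such bound is G\'elinas' \textbf{delooping level} $\dell\Lambda$, which satisfies $\Findim\Lambda^{\op}\leq\dell\Lambda$ \cite{gelinas}. Kershaw and Rickard found an algebra for which the left side is finite and the right side is not \cite{KR}. Guo and Igusa \cite{GI} then introduced the \textbf{effective}, \textbf{derived} and \textbf{sub-derived delooping levels}, recalled in Definition \ref{def:levels}. Our purpose is to give a simpler proof of their main theorem.

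\begin{theorem}[{\cite[Theorem 1.1]{GI}}]
\label{thm:main}
Every finite dimensional algebra $\Lambda$ over a field satisfies
\[
\Findim\Lambda^{\op}=\edell\Lambda\leq\ddell\Lambda\leq\dell\Lambda
\qquad\text{and}\qquad
\edell\Lambda\leq\subddell\Lambda\leq\dell\Lambda.
\]
\end{theorem}

The substance of the theorem lies in the two upper bounds for $\edell\Lambda$. In \cite{GI} they are proved by two separate inductions, each with one lemma for the base case and one for the inductive step. These lemmas rest on a further one, which rotates a short exact sequence into short exact sequences of syzygies, and the inductions run through an auxiliary family of invariants $\lev{k}{\edell}$. The later papers known to us, such as \cite{cao,chen,guo}, quote the result. The only shortcut we know of comes from Chen's inequality $\ddell M\leq\subddell M$ \cite[Theorem 3.1]{chen}. It reduces the sub-derived bound to the derived one, for which Chen cites the earlier work.

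We obtain both bounds from a single statement, Proposition \ref{prop:key}:
\[
\edell M\leq\ddell N\quad\text{whenever } M\inc N.
\]
To prove it, we fix one module $X$ of finite injective dimension $d$ and apply $\Hom_\Lambda(-,X)$ to the exact sequence that defines $\ddell N$, just as it stands. If $d>\ddell N$, the connecting maps are surjective and lead from $0$ to $\Ext^d_\Lambda(N,X)$. The top functor $\Ext^d_\Lambda(-,X)$ is right exact, which adds one last surjection onto $\Ext^d_\Lambda(M,X)$.

The ingredients are not new. Testing against a module of finite dimension, and the computation in Lemma \ref{lem:vanish}, are due to G\'elinas \cite[Proposition 1.3]{gelinas}; the version of that computation for higher levels is in \cite[Lemma 2.10]{GI}. Our argument for the equality $\Findim\Lambda^{\op}=\edell\Lambda$ is essentially that of \cite[Proposition 2.8]{GI}. Dimension shifting along an exact sequence is classical, and Chen and Wei use a related descent with Tor, on rotated sequences and for another purpose, in \cite[Proposition 4.3]{CW}. Our contribution is that one direct dimension shift replaces the rotation lemma and both inductive schemes. We use no result on delooping levels without proving it.

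Guo and Igusa also prove analogous inequalities for every positive integer $k$. We do not need them for Theorem \ref{thm:main}, but they follow just as quickly.

\begin{theorem}[{cf.\ \cite[proofs of Theorems 2.19 and 2.27]{GI}}]
\label{thm:higher}
For every $k\geq1$ and every $M\in\fmod\Lambda$,
\[
\lev{k}{\edell}M\leq\lev{k}{\ddell}M\leq\lev{k}{\dell}M
\qquad\text{and}\qquad
\lev{k}{\edell}M\leq\lev{k}{\subddell}M\leq\lev{k}{\dell}M.
\]
\end{theorem}

Our conventions are as follows. The algebra $\Lambda$ is finite dimensional over a field $K$, and $D=\Hom_K(-,K)$. We write $\Mod\Lambda$ for the category of all \textbf{right} $\Lambda$-modules and $\fmod\Lambda$ for the finitely generated ones. The \textbf{syzygy} $\Omega M$ is the kernel of a projective cover of $M$, and $\pd$ and $\id$ denote projective and injective dimension. All Ext and Tor groups are over $\Lambda$. We take $0\in\N$ and $\inf\emptyset=\infty$.

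Section \ref{sec:proof} recalls the invariants and proves Theorem \ref{thm:main}. Section \ref{sec:higher} proves Theorem \ref{thm:higher}, and Section \ref{sec:future} poses a question suggested by the proof.

\section{Old Invariants and a New Proof}
\label{sec:proof}

We begin with a classical lemma (see \cite{bass,matlis}), which is also the starting point in \cite{gelinas,GI}. A proof is supplied to keep the paper self-contained.

\begin{lemma}
\label{lem:classical}
\leavevmode
\begin{enumerate}
\item If $0\neq X\in\Mod\Lambda$, then $\id X=\sup\{j\mid\Ext^j(S,X)\neq0\text{ for some simple }S\}$.
\item $\Findim\Lambda^{\op}=\sup\{\id X\mid X\in\Mod\Lambda,\ \id X<\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The radical of $\Lambda$ is nilpotent, so every module has a projective cover, and every nonzero module has nonzero socle and nonzero top. If $I$ is a minimal injective resolution of $X$ and $S$ is simple, then $\Hom(S,I)$ has zero differential. Hence $\Ext^j(S,X)=\Hom(S,I^j)$, which gives (1).

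In the same way, a minimal projective resolution $P$ of a nonzero left module $Y$ has $\Tor_j(S,Y)=S\otimes_\Lambda P_j$, so $\pd Y=\sup\{j\mid\Tor_j(S,Y)\neq0\text{ for some simple }S\}$. Resolving $S$ by finitely generated projectives gives
\[
\Ext^j(S,DY)\cong D\Tor_j(S,Y),\qquad\Tor_j(S,DX)\cong D\Ext^j(S,X).
\]
Thus $\id DY=\pd Y$ and $\pd DX=\id X$, which gives (2).
\end{proof}

\begin{definition}[\cite{gelinas,GI}]
\label{def:levels}
Let $M\in\fmod\Lambda$.
\begin{enumerate}
\item For $k\in\N$, the \textbf{$k$-delooping level} $\lev{k}{\dell}M$ is the infimum of the $a\in\N$ such that $\Omega^aM$ is a direct summand of $\Omega^{a+k}L\oplus P$ for some $L,P\in\fmod\Lambda$ with $P$ projective. The \textbf{delooping level} is $\dell M=\lev{1}{\dell}M$.
\item The \textbf{derived delooping level} $\ddell M$ is the infimum of the $m\in\N$ for which $\fmod\Lambda$ contains an exact sequence
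\[
0\to C_n\to\cdots\to C_0\to M\to0
\]
with $n\leq m$ and $\lev{(i+1)}{\dell}C_i\leq m-i$ for $0\leq i\leq n$.
\item The \textbf{sub-derived delooping level} is $\subddell M=\inf\{\dell N\mid M\inc N,\ N\in\fmod\Lambda\}$.
\item The \textbf{effective delooping level} $\edell M$ is the infimum of the $m\in\N$ such that
\begin{equation}
\label{eq:edell}
\Ext^d(M,X)=0\quad\text{for all $X\in\Mod\Lambda$ with } m<\id X=d<\infty.
\end{equation}
\end{enumerate}
The value of each invariant on the algebra $\Lambda$ is its supremum over the simple modules.
\end{definition}

Condition \eqref{eq:edell} becomes weaker as $m$ grows, so it is equivalent to $\edell M\leq m$. The delooping levels enter the proof only through the next lemma.

\begin{lemma}
\label{lem:vanish}
If $\lev{k}{\dell}C<j$ and $\id X<j+k$, then $\Ext^j(C,X)=0$.
\end{lemma}

\begin{proof}
Let $a=\lev{k}{\dell}C$, so that $\Omega^aC$ is a summand of some $\Omega^{a+k}L\oplus P$ with $P$ projective. Since $j-a\geq1$, the group $\Ext^j(C,X)\cong\Ext^{j-a}(\Omega^aC,X)$ is a summand of
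\[
\Ext^{j-a}(\Omega^{a+k}L\oplus P,X)\cong\Ext^{j+k}(L,X)=0.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:key}
If $M\inc N$ in $\fmod\Lambda$, then $\edell M\leq\ddell N$.
\end{proposition}

\begin{proof}
Suppose $\ddell N=m<\infty$, attained by $0\to C_n\to\cdots\to C_0\to N\to0$. Cut this sequence into short exact sequences
\[
0\to Z_{i+1}\to C_i\to Z_i\to0\qquad(0\leq i\leq n),
\]
where $Z_0=N$ and $Z_{n+1}=0$. Let $m<\id X=d<\infty$. Since $\lev{(i+1)}{\dell}C_i<d-i$ and $\id X<(d-i)+(i+1)$, Lemma \ref{lem:vanish} gives $\Ext^{d-i}(C_i,X)=0$. Also $\Ext^{d+1}(N/M,X)=0$. The long exact sequences of Ext therefore provide surjections
\[
0=\Ext^{d-n-1}(Z_{n+1},X)\onto\cdots\onto\Ext^{d-1}(Z_1,X)\onto\Ext^d(N,X)\onto\Ext^d(M,X),
\]
in which all degrees are nonnegative because $n\leq m<d$. So $\Ext^d(M,X)=0$, which is \eqref{eq:edell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
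Let $m\in\N$. By Lemma \ref{lem:classical}(1), condition \eqref{eq:edell} holds for all simple modules exactly when no $X$ has $m<\id X<\infty$. By Lemma \ref{lem:classical}(2), this says that $\edell\Lambda\leq m$ if and only if $\Findim\Lambda^{\op}\leq m$. Hence the two numbers are equal, whether finite or not.

The sequence with $n=0$ and $C_0=N$ shows that $\ddell N\leq\dell N$. So Proposition \ref{prop:key} gives
\[
\edell S\leq\ddell N\leq\dell N
\]
for every embedding of a simple module $S$ in some $N\in\fmod\Lambda$. The choice $N=S$ yields $\edell S\leq\ddell S\leq\dell S$. The infimum over all $N$, one of which is $S$, yields $\edell S\leq\subddell S\leq\dell S$. Now take the supremum over $S$.
\end{proof}

\begin{remark}
Two things account for the saving over \cite{GI}. First, from an exact sequence $0\to A\to B\to C\to0$, the rotation used there produces, up to projective summands, an exact sequence $0\to\Omega^rB\to\Omega^rC\to\Omega^{r-1}A\to0$. For $s\geq1$, applying $\Ext^s(-,X)$ to it relates the groups
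\[
\Ext^{r+s-1}(A,X),\qquad\Ext^{r+s}(C,X),\qquad\Ext^{r+s}(B,X).
\]
These are already consecutive terms in the long exact sequence of the unrotated sequence. Second, the invariants $\lev{k}{\edell}$ serve in \cite{GI} to carry a statement about all $X$ from one step to the next. Once $X$ is fixed at the outset, they are not needed.
\end{remark}

\section{Higher Delooping Levels}
\label{sec:higher}

We now recall the invariants that appear in Theorem \ref{thm:higher}.

\begin{definition}[{\cite[Definitions 2.7, 2.14, 2.22]{GI}}]
Let $M\in\fmod\Lambda$ and $k\geq1$. Each invariant below is the infimum of the $m\in\N$ with the stated property.
\begin{enumerate}
\item $\lev{k}{\edell}M$: we have $\Ext^{d-k+1}(M,X)=0$ for all $X\in\Mod\Lambda$ with $m+k\leq\id X=d<\infty$.
\item $\lev{k}{\ddell}M$: some exact sequence $0\to C_n\to\cdots\to C_0\to M\to0$ in $\fmod\Lambda$ has $n\leq m$ and $\lev{(k+i)}{\dell}C_i\leq m-i$ for $0\leq i\leq n$.
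\item $\lev{k}{\subddell}M$: some exact sequence $0\to M\to D_0\to\cdots\to D_n\to0$ in $\fmod\Lambda$ has $n\leq k$ and $\lev{(k-i)}{\dell}D_i\leq m+i$ for $0\leq i\leq n$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The two bounds by $\lev{k}{\dell}M$ come from the sequences with $n=0$. For the other two, let $m+k\leq\id X=d<\infty$ and put $j=d-k+1$. Then $m<j$ and $\id X<j+k$. We must show that a sequence as in (2) or (3) forces $\Ext^j(M,X)=0$.

In case (2), Lemma \ref{lem:vanish} gives $\Ext^{j-i}(C_i,X)=0$ for $0\leq i\leq n$. Cut the sequence into pieces $0\to Z_{i+1}\to C_i\to Z_i\to0$ with $Z_0=M$ and $Z_{n+1}=0$. The connecting maps are surjections
\[
0=\Ext^{j-n-1}(Z_{n+1},X)\onto\cdots\onto\Ext^{j-1}(Z_1,X)\onto\Ext^j(M,X).
\]

In case (3), Lemma \ref{lem:vanish} gives $\Ext^{j+i}(D_i,X)=0$ for $0\leq i\leq n$. Cut the sequence into pieces $0\to Y_i\to D_i\to Y_{i+1}\to0$ with $Y_0=M$ and $Y_{n+1}=0$. The connecting maps are injections
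\[
\Ext^j(M,X)\inc\Ext^{j+1}(Y_1,X)\inc\cdots\inc\Ext^{j+n+1}(Y_{n+1},X)=0.\qedhere
\]
\end{proof}

\section{Future Directions}
\label{sec:future}

Guo and Igusa conjectured that $\ddell\Lambda=\Findim\Lambda^{\op}$. Counterexamples were found by Gao, Liu and Xu \cite{GLX} and by Chen \cite{chen}, so there is room between the two numbers. Proposition \ref{prop:key} places a third number there:
\[
\Findim\Lambda^{\op}\leq\sup_{S\text{ simple}}\inf\{\ddell N\mid S\inc N,\ N\in\fmod\Lambda\}\leq\ddell\Lambda.
\]
We do not know whether it ever improves on $\ddell\Lambda$.

\begin{question}
Can a simple module $S$ embed in a module $N$ with $\ddell N<\ddell S$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bass}
H.~Bass.
\newblock Finitistic dimension and a homological generalization of semi-primary rings.
\newblock {\em Trans. Amer. Math. Soc.}, 95:466--488, 1960.

\bibitem{cao}
W.~Cao.
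\newblock Relative derived delooping levels and torsion intervals.
\newblock arXiv:2610.37050.

\bibitem{chen}
L.~Chen.
\newblock Counterexamples and gap phenomena for derived delooping levels.
\newblock arXiv:2609.35849.

\bibitem{CW}
L.~Chen and J.~Wei.
\newblock Finiteness of $k$-derived delooping levels and its invariance.
\newblock arXiv:2612.48723.

\bibitem{GLX}
H.~Gao, D.~Liu and R.~Xu.
\newblock Derived delooping levels of one-point extensions and finitistic dimensions.
\newblock arXiv:2609.32744.

\bibitem{gelinas}
V.~G\'elinas.
\newblock The depth, the delooping level and the finitistic dimension.
\newblock {\em Adv. Math.}, 394:108052, 2022.

\bibitem{guo}
R.~Guo.
\newblock Symmetry of derived delooping level.
\newblock arXiv:2406.00253.

\bibitem{GI}
R.~Guo and K.~Igusa.
\newblock Derived delooping levels and finitistic dimension.
\newblock arXiv:2311.00661.

\bibitem{huisgen}
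B.~Huisgen-Zimmermann.
\newblock Homological domino effects and the first finitistic dimension conjecture.
\newblock {\em Invent. Math.}, 108:369--383, 1992.

\bibitem{KR}
L.~Kershaw and J.~Rickard.
\newblock A finite dimensional algebra with infinite delooping level.
\newblock {\em Ann. Represent. Theory}, 1(1):61--65, 2024.

\bibitem{matlis}
E.~Matlis.
\newblock Applications of duality.
\newblock {\em Proc. Amer. Math. Soc.}, 10:659--662, 1959.

\bibitem{openai}
OpenAI.
\newblock An algebra of infinite little finitistic dimension.
\newblock Preprint, \texttt{github.com/openai/math}, September 2026.

\end{thebibliography}

\end{document}
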